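\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\SAMP}{\textsf{SAMP}}
\newcommand{\COND}{\textsf{COND}}
\newcommand{\NACOND}{\textsf{NACOND}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Random Halving: A Short Proof for Equivalence Testing\\
with Non-Adaptive Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider testing whether two unknown distributions on $[n]$ are equal or $\ve$-far apart, using conditional samples whose query sets are all fixed beforehand.
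Kamath and Tzamos showed that $\tilde O(\log^{12} n/\ve^2)$ queries suffice, and Kamath recently obtained the near-optimal bound $\tilde O(\log n/\ve^2)$.

We give a short, self-contained proof of the near-optimal bound.
The tester halves the domain at random a random number of times, and compares the conditional probabilities that the two distributions assign to the next half.
The analysis follows a single variance as the set shrinks.
Writing this variance once as a sum over symbols and once as a sum over pairs shows that its expected decrease is at most the expected discrepancy seen by the tester, and this inequality telescopes.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Deciding whether two sources of data follow the same law is a basic task in statistics.
In distribution testing it is known as \emph{equivalence testing}: for unknown distributions $p$ and $q$ on $[n]$, distinguish $p = q$ from $\dtv(p,q) \geq \ve$.
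It contains \emph{identity testing}, where $q$ is known, and \emph{uniformity testing}, where $q$ is uniform.
With ordinary samples (\SAMP) and constant $\ve$, its cost is $\Theta(n^{2/3})$~\cite{CDVV14}.

The conditional sampling model of Chakraborty, Fischer, Goldhirsh, and Matsliah~\cite{CFGM16} and Canonne, Ron, and Servedio~\cite{CRS15} lets the tester ask for a sample conditioned on a set of its choice.
If the sets may depend on earlier answers (\COND), the cost falls to $\tilde O(\log\log n)$~\cite{FJOPS15}.
If they may not (\NACOND), Acharya, Canonne, and Kamath showed that $\Omega(\log n)$ queries are needed~\cite{ACK18}.

The first polylogarithmic \NACOND{} equivalence tester is \textsc{Anaconda}, due to Kamath and Tzamos~\cite{KT19}, which makes $\tilde O(\log^{12} n/\ve^2)$ queries.
Chakraborty, Chakraborty, Kumar, and Meel reduced the dependence on $n$ to $\tilde O(\log n)$ by allowing one round of adaptivity~\cite{CCKM24}.
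Kamath then showed that $\tilde\Theta(\log n/\ve^2)$ is the right answer with no adaptivity at all~\cite{Kam26}.

Both non-adaptive testers look for one symbol whose conditional probabilities under $p$ and $q$ differ.
Their analyses must therefore determine which symbols will be exposed at which set size, and control the rest of the query set when this happens.
This accounts for most of their length.
\begin{question}
Can a non-adaptive equivalence tester be analyzed without locating the difference between $p$ and $q$?
\end{question}

\subsection{Results and Discussion}
We show that it can, with no loss in the query complexity.

\begin{theorem}[Non-Adaptive Equivalence Testing]
\label{thm:equivalence}
Let $n \geq 2$ and $0 < \ve \leq 1$, and let $p, q$ be unknown distributions on $[n]$.
Algorithm~\ref{alg:halving} makes
\[
O\left(\frac{\log n}{\ve^2}\cdot \log^2\frac{2\log n}{\ve}\right) = \tilde O\left(\frac{\log n}{\ve^2}\right)
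\]
\NACOND{} queries to each distribution.
If $p = q$ or $\dtv(p,q) \geq \ve$, it reports the correct case with probability at least $2/3$.
\end{theorem}

This implies the main theorem of~\cite{KT19}.
Since queries to a known $q$ can be simulated, it also gives $\tilde O(\log n/\ve^2)$ for identity and uniformity testing.
As usual, $\tilde O(g)$ hides powers of $\log g$.
If one wants no hidden factors of $\log(1/\ve)$, Appendix~\ref{sec:truncation} shows that stopping the same algorithm early gives $O(\log^3 n/\ve^2)$ queries for every $\ve$.

The bound $\tilde O(\log n/\ve^2)$ itself is due to Kamath~\cite{Kam26}, and our contribution is the proof.
We summarize the two earlier arguments for comparison.
\begin{itemize}
\item Kamath and Tzamos~\cite{KT19} bin the positive and negative parts of $p - q$ by magnitude.
They split into cases according to how the two profiles compare, and bound the contribution of each range of bins to the query set.
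\item Kamath~\cite{Kam26} sorts the symbols by weight and starts from a tail-discrepancy lemma of Falahatgar et al.~\cite{FJOPS15}.
He discards the light symbols to derive a quadratic form of that lemma, bins the others, and lower bounds the contribution of each symbol on the event that it is the heaviest one in the query set.
\end{itemize}
Here one inequality, Lemma~\ref{lem:halving}, takes the place of all these steps.
Its proof does not sort, bin, or discard symbols, and it needs no estimate on the mass of a random set.
The only outside result we use is the Chernoff bound, for estimating the bias of a coin.

\subsection{Techniques and Proof Ideas}
\label{sec:approach}
For a set $S$, let $V(S)$ be the variance of $p(i)/(p(i)+q(i))$ when $i \in S$ is drawn with probability proportional to $p(i) + q(i)$.
Start from $S = [n]$ and repeatedly keep a random half.
If $\dtv(p,q) \geq \ve$, then $V$ begins at $\ve^2/4$ or more, and it is zero after $\lceil\log n\rceil$ steps, when at most one symbol is left.

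The time at which $V$ falls depends on the instance.
Suppose $q$ is uniform.
If $p$ is a mixture of $q$ and a point mass, then $V$ vanishes as soon as that point is dropped, usually within a few steps.
If $p$ is slightly raised on half of the domain and slightly lowered on the rest, then $V$ hardly moves until the last few steps.
We do not need to tell these situations apart.
We show that whenever $V$ falls in expectation, the two distributions disagree about the conditional probability of the half being kept.
This suggests the following experiment.
\begin{quote}
Halve the domain a random number of times to get $S$, and once more to get $T$.
Sample from both distributions conditioned on $S$, and compare how often the samples land in $T$.
\end{quote}

Comparing two distributions along a binary tree of subsets is a known approach for \emph{adaptive} testers; see Bhattacharyya and Chakraborty~\cite{BC18}.
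The closest to ours is the tester of Adar, Fischer, and Levi~\cite{AFL24}, which combines a chain rule, a chi-squared test for coins, and Levin's work investment strategy (see~\cite{Gol14}).
Our tester has the same outline.
The obstacle is that a chain rule weights each half by its share $\alpha$ of the mass.
An adaptive tester realizes these weights by following a sample down the tree, while a non-adaptive one must choose a half blindly.

We get around this with the inequality $\alpha \leq \alpha^2 + \frac14$.
The constant $\frac14$ corresponds to a blind choice.
The $\alpha^2$ term is a sum over \emph{pairs} of surviving symbols.
A symbol survives a random halving with probability $\frac12$, but a pair survives with probability at most $\frac14$, so this term costs at most half of the variance and can be absorbed.

The remaining ingredients are borrowed.
Random query sets of a random size are the basis of \textsc{Anaconda}~\cite{KT19}.
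Viewing $(p-q)/(p+q)$ as a random variable under the mixture of $p$ and $q$, and comparing coins in a relative sense, both appear in~\cite{FJOPS15} and are used in~\cite{Kam26}.
Charging a loss of distance under random restriction to an easily tested statistic is in the spirit of the subcube uniformity tester of~\cite{CCKLW21}.

\subsection{Organization}
Section~\ref{sec:preliminaries} fixes notation and records two elementary facts.
Section~\ref{sec:algorithm} states the algorithm, and Section~\ref{sec:equivalence} proves Theorem~\ref{thm:equivalence}.
Section~\ref{sec:open} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}
For a non-negative vector $w$ on $[n]$, write $w(S) = \sum_{i \in S} w(i)$.
When $w(S) > 0$, let $w_S$ be the distribution on $S$ given by $w_S(i) = w(i)/w(S)$.
The total variation distance is $\dtv(p,q) = \frac12\sum_i |p(i) - q(i)|$, and $\log$ has base $2$.
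We work in the same model as~\cite{KT19}.

\begin{definition}
A \emph{conditional sampling oracle} for $p$ answers a nonempty query set $S \subseteq [n]$ with an independent sample from $p_S$.
If $p(S) = 0$, then $p_S$ denotes the uniform distribution on $S$.
With \NACOND{} access, an algorithm must choose all of its query sets before it sees any answer.
\end{definition}

\begin{definition}
A \emph{random half} of $S$ is a uniformly random subset of size $\lfloor |S|/2 \rfloor$ or $\lceil |S|/2 \rceil$, the size being chosen by a fair coin.
Let $L = \lceil \log n \rceil$.
A \emph{halving chain} is a sequence $S_0, \dots, S_L$ in which $S_0 = [n]$ and each $S_{k+1}$ is a fresh random half of $S_k$.
\end{definition}

Since $\lfloor n/2^k \rfloor \leq |S_k| \leq \lceil n/2^k \rceil$, the sets $S_0, \dots, S_{L-1}$ are nonempty and $|S_L| \leq 1$.

\begin{fact}
\label{fact:half}
If $T$ is a random half of $S$, then each symbol of $S$ lies in $T$ with probability $1/2$, and each pair of distinct symbols lies in $T$ with probability at most $1/4$.
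\end{fact}
\begin{proof}
The first claim follows by symmetry from $\E|T| = |S|/2$.
Given that $i \in T$, at most half of the other $|S| - 1$ symbols are in $T$, so by symmetry each is in $T$ with conditional probability at most $1/2$.
\end{proof}

We use the Chernoff bound in a square-root form, which goes back to Okamoto~\cite{Oka59}.

\begin{lemma}
\label{lem:coin}
If $\hat x$ is the average of $m$ independent Bernoulli variables with mean $x$, then for all $\eta > 0$,
\[
\Pr\left[\,|\sqrt{\hat x} - \sqrt{x}| \geq \eta\,\right] \leq 2e^{-m\eta^2}.
\]
\end{lemma}
\begin{proof}
We may assume $0 < x < 1$.
Let $\KL(a,x) = a\ln\frac{a}{x} + (1-a)\ln\frac{1-a}{1-x}$.
The Chernoff bound~\cite[Theorem 1]{Hoe63} says that $e^{-m\KL(a,x)}$ bounds $\Pr[\hat x \geq a]$ for $a \in [x,1]$, and $\Pr[\hat x \leq a]$ for $a \in [0,x]$.
Applying $u\ln(u/v) = -2u\ln\sqrt{v/u} \geq 2u - 2\sqrt{uv}$ to both terms gives
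\[
\KL(a,x) \geq (\sqrt a - \sqrt x)^2 + (\sqrt{1-a} - \sqrt{1-x})^2 \geq (\sqrt a - \sqrt x)^2.
\]
Now take $\sqrt a = \sqrt x \pm \eta$.
If this value is outside $[0,1]$, the corresponding tail is empty.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}
For a nonempty set $S$ and $T \subseteq S$, define the \emph{discrepancy}
\[
D(S,T) = \left(\sqrt{p_S(T)} - \sqrt{q_S(T)}\right)^2 \in [0,1].
\]
Algorithm~\ref{alg:halving} runs the experiment of Section~\ref{sec:approach} for $N$ independent rounds.
Round $t$ takes enough samples to notice a discrepancy of $t/N$.
This is Levin's strategy written as a single loop: a few expensive rounds look for small discrepancies, and many cheap rounds look for large ones.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\Function{RandomHalving}{$n$, $\ve$, $\NACOND_p$ oracle, $\NACOND_q$ oracle}
\State Let $L = \lceil \log n \rceil$ and $N = \lceil 16L/\ve^2 \rceil$.
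\For{$t = 1$ to $N$}
\State Draw a halving chain and an independent uniform $k \in \{0, \dots, L-1\}$. Set $(S,T) = (S_k, S_{k+1})$. \label{ln:pair}
\State Query each oracle $m_t = \lceil 32 (N/t) \ln(6t) \rceil$ times on $S$.
\State Let $\hat x_t$ and $\hat y_t$ be the fractions of the answers from $p$ and from $q$ that lie in $T$.
\EndFor
\If{$|\sqrt{\hat x_t} - \sqrt{\hat y_t}| \geq \frac12\sqrt{t/N}$ for some $t$} \label{ln:test}
\State \Return $\dtv(p,q) \geq \ve$
\EndIf
\State \Return $p = q$
\EndFunction
\end{algorithmic}
\caption{Equivalence testing by random halving}
\label{alg:halving}
\end{algorithm}

No query depends on an answer, and summing $m_t$ over the rounds gives the bound in Theorem~\ref{thm:equivalence}.
\begin{fact}
\label{fact:queries}
Algorithm~\ref{alg:halving} is non-adaptive and makes $O(N\log^2 N)$ queries to each oracle.
\end{fact}

\section{Analysis for Equivalence Testing}
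\label{sec:equivalence}
Correctness rests on a lower bound for the expected discrepancy in one round.

\begin{lemma}
\label{lem:discrepancy}
The pair $(S,T)$ drawn in Line~\ref{ln:pair} satisfies $\E[D(S,T)] \geq \dtv(p,q)^2/(4L)$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
The query bound is Fact~\ref{fact:queries}.
Call round $t$ \emph{accurate} if $\sqrt{\hat x_t}$ and $\sqrt{\hat y_t}$ differ from $\sqrt{p_S(T)}$ and $\sqrt{q_S(T)}$, respectively, by less than $\frac14\sqrt{t/N}$.
By Lemma~\ref{lem:coin}, the probability that some round is not accurate is at most
\[
\sum_{t=1}^N 4\exp\left(-\frac{m_t t}{16N}\right) \leq \sum_{t=1}^\infty \frac{4}{(6t)^2} < \frac15.
\]
If $p = q$ and all rounds are accurate, then no round meets the condition in Line~\ref{ln:test}, and the output is correct.

Now suppose $\dtv(p,q) \geq \ve$.
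Call round $t$ \emph{discrepant} if its pair has $D(S,T) \geq t/N$.
A round that is both accurate and discrepant meets the condition in Line~\ref{ln:test}.
The pairs are identically distributed and $D \in [0,1]$, so Lemma~\ref{lem:discrepancy} gives
\begin{equation}
\label{eq:levin}
\sum_{t=1}^N \Pr[\text{round $t$ is discrepant}] = \sum_{t=1}^N \Pr[ND \geq t] = \E\lfloor ND \rfloor \geq \frac{N\ve^2}{4L} - 1 \geq 3.
\end{equation}
Since the rounds are independent, the probability that none is discrepant is at most $e^{-3}$.
The algorithm therefore errs with probability at most $\frac15 + e^{-3} < \frac13$.
\end{proof}

We turn to Lemma~\ref{lem:discrepancy}.
Let $w = p + q$ and $f(i) = p(i)/w(i)$, with $f(i) = 0$ if $w(i) = 0$.
The mean and variance of $f$ under $w_S$ are
\[
\lambda_S = \frac{p(S)}{w(S)}, \qquad
V(S) = \sum_{i \in S} w_S(i)\,(f(i) - \lambda_S)^2 = \sum_{\substack{i,j \in S\\ i<j}} w_S(i)\,w_S(j)\,(f(i) - f(j))^2 .
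\]
If $w(S) = 0$, we set both to zero.
The next lemma is the main step of the paper.

\begin{lemma}
\label{lem:halving}
If $T$ is a random half of a nonempty set $S$, then $V(S) \leq \E[V(T)] + \E[D(S,T)]$.
\end{lemma}
\begin{proof}
We may assume $w(S) > 0$.
Let $\alpha = w(T)/w(S)$.
Restricting the two sums for $V(S)$ to $T$ gives
\begin{align}
\sum_{i \in T} w_S(i)\,(f(i) - \lambda_S)^2 &= \alpha V(T) + \alpha(\lambda_T - \lambda_S)^2, \label{eq:symbols}\\
\sum_{\substack{i,j \in T\\ i<j}} w_S(i)\,w_S(j)\,(f(i) - f(j))^2 &= \alpha^2 V(T). \label{eq:pairs}
\end{align}
Indeed, $w_S = \alpha w_T$ on $T$ if $\alpha > 0$, and every term vanishes if $\alpha = 0$.
By Fact~\ref{fact:half}, the left side of~\eqref{eq:symbols} has expectation $V(S)/2$, and the left side of~\eqref{eq:pairs} has expectation at most $V(S)/4$.
Subtracting and multiplying by $4$,
\begin{equation}
\label{eq:step}
V(S) \leq \E\left[4\alpha(1-\alpha)V(T)\right] + \E\left[4\alpha(\lambda_T - \lambda_S)^2\right].
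\end{equation}
Since $4\alpha(1-\alpha) \leq 1$, it is enough to check that
\begin{equation}
\label{eq:coins}
4\alpha(\lambda_T - \lambda_S)^2 \leq D(S,T).
\end{equation}
Write $\lambda = \lambda_S$, $x = p_S(T)$, and $y = q_S(T)$.
Then $\alpha = \lambda x + (1-\lambda)y$ and $\alpha\lambda_T = \lambda x$, even if $p(S)$ or $q(S)$ is zero.
Hence $\alpha(\lambda_T - \lambda) = \lambda(1-\lambda)(x - y)$, and squaring gives
\[
4\alpha^2(\lambda_T - \lambda)^2 = \Big[4\lambda(1-\lambda)\Big]\cdot\Big[\lambda(1-\lambda)(\sqrt x + \sqrt y)^2\Big]\cdot D(S,T).
\]
The first bracket is at most $1$.
The second equals $\alpha - \left(\lambda\sqrt x - (1-\lambda)\sqrt y\right)^2$, so it is at most $\alpha$.
Dividing by $\alpha$ proves~\eqref{eq:coins}, which is trivial when $\alpha = 0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discrepancy}]
Apply Lemma~\ref{lem:halving} to each step of a halving chain, take expectations, and sum.
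Since $|S_L| \leq 1$, we have $V(S_L) = 0$.
Using $\lambda_{[n]} = \frac12$ and Jensen's inequality, we obtain
\begin{equation}
\label{eq:telescope}
\sum_{k=0}^{L-1} \E[D(S_k, S_{k+1})] \geq V([n]) \geq \left(\sum_{i=1}^n \frac{w(i)}{2}\left|f(i) - \frac12\right|\right)^2 = \frac{\dtv(p,q)^2}{4}.
\end{equation}
Line~\ref{ln:pair} picks one of these $L$ steps uniformly at random.
\end{proof}

This completes the proof of Theorem~\ref{thm:equivalence}.

\section{Open Problems}
\label{sec:open}
Theorem~\ref{thm:equivalence} exceeds the $\Omega(\log n/\ve^2)$ lower bound of~\cite{Kam26} by a factor of $O(\log^2 N)$.
All of this loss occurs in turning Lemma~\ref{lem:discrepancy} into a test: one logarithm pays for not knowing the size of the discrepancy, and the other for the union bound.
Is any such factor necessary?

Kamath and Tzamos also ask about tolerant testing with conditional samples~\cite{KT19}.
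Lemma~\ref{lem:halving} is one-sided, and it measures the distance between $p$ and $q$ through a variance, so it does not address that question.
It would be interesting to know whether a halving chain can be used to estimate $\dtv(p,q)$.

\appendix
\section{A Bound with No Hidden Factors}
\label{sec:truncation}
This appendix is not needed for Theorem~\ref{thm:equivalence}.
It shows that we recover the bound of~\cite{KT19} for arbitrarily small $\ve$, even if its $\tilde O$ is read as hiding only powers of $\log\log n$.

\begin{theorem}
Algorithm~\ref{alg:halving} remains correct with probability at least $2/3$ if only its first $R = \min\{N,\, 5L\cdot 4^L\}$ rounds are run.
It then makes $O(N\log^2 R) = O(\log^3 n/\ve^2)$ queries.
\end{theorem}
\begin{proof}
Only~\eqref{eq:levin} needs a new argument.
Suppose $\dtv(p,q) \geq \ve$ and let $v = V([n])$, so that $v \geq \ve^2/4$ by~\eqref{eq:telescope}.
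Along a halving chain, write $D_k = D(S_k, S_{k+1})$ and, with $0/0 = 0$,
\[
\alpha_k = \frac{w(S_{k+1})}{w(S_k)}, \qquad
B_k = 4\alpha_k(\lambda_{S_{k+1}} - \lambda_{S_k})^2, \qquad
\pi_k = \prod_{j<k} 4\alpha_j(1-\alpha_j).
\]
The weight $\pi_k$ is determined by $S_0, \dots, S_k$.
Multiplying~\eqref{eq:step} at step $k$ by $\pi_k$, taking expectations, and telescoping gives $v \leq \sum_{k<L} \E[\pi_k B_k]$.

We bound $\pi_k B_k$ in two ways.
First, $\pi_k \leq 1$, so $\pi_k B_k \leq D_k$ by~\eqref{eq:coins}.
Second, identity~\eqref{eq:symbols} holds for every $T \subseteq S$, and its left side is at most $V(S)$.
For the pair $(S_k, S_{k+1})$ this gives $B_k \leq 4V(S_k)$, and for the pair $([n], S_k)$ it gives $\frac12 w(S_k)V(S_k) \leq v$.
Since $\pi_k \leq 4^k\prod_{j<k}\alpha_j = 4^k\cdot\frac12 w(S_k)$, we get $\pi_k B_k \leq 4^{k+1}v \leq 4^L v$.

Thus $\sum_{k<L} \E[\min\{D_k, 4^L v\}] \geq v$.
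Multiplying by $\ve^2/(4v) \leq 1$ and averaging over $k$ shows that the pair in Line~\ref{ln:pair} satisfies
\[
\E\left[\min\{D,\, 4^{L-1}\ve^2\}\right] \geq \frac{\ve^2}{4L}.
\]
Finally, $D \leq 1$ and $N\ve^2 \leq 17L$, so $\min\{ND, R\} \geq N\min\{D, 4^{L-1}\ve^2\}$.
Therefore
\[
\sum_{t=1}^R \Pr[ND \geq t] = \E\big\lfloor \min\{ND, R\} \big\rfloor \geq \frac{N\ve^2}{4L} - 1 \geq 3,
\]
which replaces~\eqref{eq:levin}.
\end{proof}

\end{document}
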